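\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\NFU}{\mathrm{NFU}}
\newcommand{\TST}{\mathrm{TST}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ax}{\mathrm{AxCount}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ck}{\omega_1^{\mathrm{ck}}}
\newcommand{\sing}{\iota\text{``}}

\begin{document}
\title{Shifts of sequences and the counting axioms of $\NFU$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
McKenzie showed that, in the list $\NFU+\Ax$, $\NFU+\Ax_\leq$,
$\NFU+\Ax_\geq$, each theory proves the consistency of the next. We give a
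short proof of this theorem. Call a family of infinite sets a ladder if, of
any two members, one is at least as large as the power set of the other. A
single ultraproduct construction turns an infinite ladder into a model of
$\NFU+\Ax_\geq$ and an uncountable ladder into a model of $\NFU+\Ax_\leq$. The
construction works directly in $\NFU$, where $\Ax_\leq$ supplies an infinite
ladder and $\Ax$ an uncountable one. The same method also gives McKenzie's
theorems on automorphisms of models of set theory.
\end{abstract}

\section{Introduction}

Jensen \cite{jen69} proved that Quine's New Foundations is consistent when
extensionality is required only of sets. We write $\NFU$ for the resulting
theory with Infinity and Choice included. This theory does not prove that a
finite set has as many one-element subsets as it has elements. Rosser's Axiom
of Counting \cite{ros53}, $\Ax$, asserts that it does, and Forster
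\cite{for77} split this equality into two inequalities, $\Ax_\leq$ and
$\Ax_\geq$. McKenzie \cite{mck} separated the three axioms by proving that
\[
\begin{aligned}
\NFU+\Ax_\leq&\vdash\Con(\NFU+\Ax_\geq),\\
\NFU+\Ax&\vdash\Con(\NFU+\Ax_\leq).
\end{aligned}
\]
Our purpose is to give a simpler proof of these two statements.

The proof in \cite{mck} passes through conventional set theory. Following
Hinnion \cite{hin75} and Holmes \cite{hol98}, it interprets $\ZFC$ without
power set in the well-founded extensional relations of $\NFU$, and finds ranks
$V_\alpha$ there. For the second statement it then obtains an ill-founded
$\omega$-model by Barwise compactness. K\"orner's cofinal indiscernibles
\cite{kor94} give a model with a suitable automorphism, which the method of
Jensen and Boffa \cite{bof88} converts into a model of $\NFU$.

We need none of these intermediate models. We write down the inequalities that
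the desired counting axiom demands of the shift on $\Z$-indexed sequences, and
extend them to an ultrafilter. The invariance under the shift that is needed to
model $\NFU$ is a special case of these inequalities. Their finite
intersection property follows from Ramsey's Theorem for $\Ax_\geq$, and from
the countability of the rank of one tree for $\Ax_\leq$. The argument respects
types, so it is already an argument in $\NFU$.

Several ingredients are borrowed. Building models of type theory with
urelements along increasing sequences of levels, and applying Ramsey's Theorem
to them, is Jensen's idea. Lemma \ref{L:up} is Friedman's adjacent Ramsey
theorem \cite{fri10,fp16}, and its proof also occurs within
\cite[Section 3]{mck}. Lemma \ref{L:down} is a boundedness argument of the kind
behind the undefinability of well-order in infinitary logic \cite{lop66}.
Functions of finite support are familiar from the iterated ultrapowers of
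Gaifman and Kunen; see \cite{ekm} for an exposition and \cite{hol01,ena04} for
ultrapower constructions for $\NFU$. Lemma \ref{L:short} is a form of an
argument that goes back to Specker \cite{spe53} and is applied to beth numbers
in \cite[Section 2]{sol} and \cite[Sections 6 and 7]{mck}. All of these
ingredients are proved below in the form in which they are used.

Section \ref{S:ultra} constructs the ultrafilters. Section \ref{S:aut} uses
them to recover the automorphism theorems of \cite{mck}, including the answer
to Holmes's question whether an automorphism of a model of $\ZFC$ can move a
countable ordinal down while moving no natural number down. Section
\ref{S:NFU} builds the models of $\NFU$, and Sections \ref{S:geq} and
\ref{S:leq} deduce the two consistency statements, as Theorems \ref{T:main1}
and \ref{T:main2}. Their proofs do not use Section \ref{S:aut}.

\section{Background}\label{S:back}

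We write $[I]^n$ for the set of strictly increasing $n$-tuples from a linear
order $I$, and $[m]^n$ for $[\{0,\dots,m-1\}]^n$. Elements of $\N^k$ are
compared coordinatewise. The symbol $\bowtie$ stands for one of $\leq$ and
$\geq$, the same one throughout any statement.

\begin{theorem}[Ramsey \cite{ram30}]
Every colouring of $[\N]^n$ with finitely many colours is constant on $[H]^n$
for some infinite $H\subseteq\N$.
\end{theorem}

Let $\TST$ be the simple theory of types with Infinity and Choice. This is
ordinary mathematics confined to an infinite set $D\supseteq\N$ of individuals
and the sets obtained from $D$ by finitely many power sets and products, with
comprehension for formulae whose quantifiers range over such sets. Objects of
different levels are paired after enclosing the lower one in singletons. We
suppress these singletons until Lemma \ref{L:short}, where they matter.

Besides Ramsey's Theorem we use the following textbook facts, whose usual
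proofs are proofs in $\TST$: Cantor's Theorem; the well-ordering of
cardinalities; $|X\times X|=|X|$ for infinite $X$; the extension of a family
with the finite intersection property to an ultrafilter; the existence of a
rank function with countable ordinal values on a countable well-founded tree;
and the soundness of first-order logic for set structures.

Statements labelled $\TST$ or $\NFU$ are proved in that theory. Unlabelled
statements are proved in $\ZFC$.

\section{Ultrafilters from well-ordered sets}\label{S:ultra}

We begin with the only combinatorial property that the construction requires.

\begin{definition}
A well-ordered set $I$ is \emph{$\bowtie$-adjacent} if for all $n,k\geq1$ and
all $F:[I]^n\to\N^k$ there are $a_0<\dots<a_n$ in $I$ with
\[
F(a_0,\dots,a_{n-1})\bowtie F(a_1,\dots,a_n).
\]
\end{definition}

\begin{lemma}[$\TST$; Friedman \cite{fri10}]\label{L:up}
Every infinite well-ordered set is $\leq$-adjacent.
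\end{lemma}

\begin{proof}
It suffices to treat $\N$. Colour $a_0<\dots<a_n$ by the set of coordinates $l$
such that $F_l(a_0,\dots,a_{n-1})>F_l(a_1,\dots,a_n)$, and let $b_0<b_1<\cdots$
enumerate an infinite homogeneous set. If its colour contained $l$, then the
natural numbers $F_l(b_i,\dots,b_{i+n-1})$ would decrease strictly with $i$. So
its colour is empty.
\end{proof}

For the opposite inequality we would like to run this proof along an infinite
decreasing sequence in $I$. There is no such sequence, but when $I$ is
uncountable the finite ones suffice.

\begin{lemma}[$\TST$]\label{L:down}
Every uncountable well-ordered set is $\geq$-adjacent.
\end{lemma}

\begin{proof}
Fix $n$ and $k$. Call a pair $\langle m,G\rangle$, with $m\in\N$ and
$G:[m]^n\to\N^k$, \emph{bad} if no $i_0<\dots<i_n<m$ satisfy
$G(i_0,\dots,i_{n-1})\leq G(i_1,\dots,i_n)$. The bad pairs form a countable
tree under extension, which has no infinite branch by Lemma \ref{L:up}. So it
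has a rank function $\rho$, whose values are countable ordinals and decrease
strictly under proper extension.

Suppose that $F:[I]^n\to\N^k$ witnesses that $I$ is not $\geq$-adjacent. Each
decreasing sequence $s=\langle s_0>\dots>s_{m-1}\rangle$ in $I$ then gives a
bad pair
\[
\pi(s)=\langle m,G_s\rangle,\qquad
G_s(i_1,\dots,i_n)=F(s_{i_n},\dots,s_{i_1}).
\]
Let $o(a)$ be the order type of the predecessors of $a\in I$. By induction on
$a$, we have $\rho(\pi(s))\geq o(a)$ whenever $s$ ends in $a$. Indeed, for
every $b<a$,
\[
\rho(\pi(s))>\rho(\pi(s^\frown b))\geq o(b).
\]
Hence the rank of the root exceeds every $o(a)$. The order type of $I$ is at
most this rank, so $I$ is countable.
\end{proof}

Given $I$, let $W$ be the set of all sequences $w=(w_i)_{i\in\Z}$ from $I$, and
let $S:W\to W$ be the shift, $(Sw)_i=w_{i+1}$. A function on $W$ is
\emph{local} if it depends on only finitely many coordinates. A subset of $W$
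is local if its characteristic function is. Once an ultrafilter $U$ on $W$ is
fixed, ``a.e.''\ means ``for all $w$ in some member of $U$''.

\begin{lemma}[$\TST$]\label{L:ultra}
If $I$ is $\bowtie$-adjacent, then there is an ultrafilter $U$ on $W$ such that
\begin{itemize}
\item[\textup{(U1)}] $w_i<w_{i+1}$ a.e., for each $i\in\Z$;
\item[\textup{(U2)}] $h(w)\bowtie h(Sw)$ a.e., for each local $h:W\to\N$;
\item[\textup{(U3)}] $A\in U$ if and only if $S^{-1}A\in U$, for each local
$A\subseteq W$.
\end{itemize}
\end{lemma}

\begin{proof}
Take finitely many of the conditions in (U1) and (U2), the latter for
$h_1,\dots,h_k$. Choose $r$ so that $[-r,r]$ contains the indices $i$ concerned
and the coordinates on which the $h_l$ depend. Then $(h_1,\dots,h_k)$ is a
function $F$ of $(w_{-r},\dots,w_r)$. By adjacency there are
$a_{-r}<\dots<a_{r+1}$ with
\[
F(a_{-r},\dots,a_r)\bowtie F(a_{-r+1},\dots,a_{r+1}).
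\]
Any $w$ extending this tuple meets all the chosen conditions. Thus the sets in
(U1) and (U2) have the finite intersection property, and some ultrafilter $U$
contains them.

If $\chi$ is the characteristic function of a local set, then (U2) for $\chi$
and for $1-\chi$ gives $\chi(w)=\chi(Sw)$ a.e. This proves (U3).
\end{proof}

In $\ZFC$ these proofs give two refinements, neither of which is needed for
Theorems \ref{T:main1} and \ref{T:main2}.
\begin{itemize}
\item[(a)] The proof of Lemma \ref{L:up} allows the coordinates of $F$ to be
arbitrary ordinals. So when $I=\omega$ and $\bowtie$ is $\leq$, we may require
(U2) for all ordinal-valued local $h$.
\item[(b)] The tree in Lemma \ref{L:down} is recursive, and a recursive
well-founded tree has rank below the least non-recursive ordinal $\ck$ (see
\cite{sac90}). So $\ck$ is already $\geq$-adjacent.
\end{itemize}

\section{Automorphisms from ultrafilters}\label{S:aut}

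Let $U$ be as in Lemma \ref{L:ultra} and let $\cM$ be any structure. Let $\cN$
be the substructure of the ultrapower $\cM^W/U$ consisting of the classes $[f]$
of local functions. \L o\'s's Theorem holds for $\cN$, since witnesses can be
chosen as a function of the finitely many coordinates on which the parameters
depend. So the constant functions embed $\cM$ elementarily in $\cN$. By (U3),
$j([f])=[f\circ S]$ defines an automorphism of $\cN$.

\begin{theorem}\label{T:aut}
Every structure $\cM$ has an elementary extension $\cN$ with an automorphism
$j$ such that, for every linear order $A$ definable in $\cM$:
\begin{itemize}
\item[\textup{(i)}] if $A$ is externally well-ordered, then $j(a)\geq a$ for
all $a\in A^{\cN}$;
\item[\textup{(ii)}] if $A$ has an infinite increasing (respectively,
decreasing) sequence, then $j$ moves some element of $A^{\cN}$ up
(respectively, down).
\end{itemize}
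\end{theorem}

\begin{proof}
Take $I=\omega$ and $U$ as in (a). Each element of $A^{\cN}$ is represented by
a local function into $A$, so (U2) gives (i). If $(a_n)$ is a sequence as in
(ii), then by (U1) the class of $w\mapsto a_{w_0}$ is moved as required.
\end{proof}

When $A$ is the natural numbers, an ordinal, or the class of ordinals of a
model of set theory, this gives the theorems of \cite[Sections 3 and 4]{mck} on
$\omega$-models and transitive models. For arbitrary models of $\ZFC$ we choose
the ultrafilter internally.

\begin{theorem}[cf.\ McKenzie \cite{mck}]
Every $\cM\models\ZFC$ has an elementary extension with an automorphism that
moves no ordinal down and moves some natural number up. It also has an
elementary extension with an automorphism that moves no natural number down
and moves some ordinal below $\ck$ down.
\end{theorem}

\begin{proof}
Form $\cN$ and $j$ as above, with $I$, $W$, $U$ and the local functions all
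taken in the sense of $\cM$. Collection and Choice in $\cM$ supply the
witnesses for \L o\'s's Theorem. Let $c$ be the class of $w\mapsto w_0$. By
(U1), $c<j(c)$ in $I^{\cN}$. For the first assertion use $I=\omega$ and (a).
For the second use $I=\ck$ and (b). Then $j(n)\leq n$ for all natural numbers
$n$ of $\cN$, so $j^{-1}$ moves no natural number down, and it moves $j(c)$
down.
\end{proof}

\section{NFU}\label{S:NFU}

The language of $\NFU$ has $\in$, a unary predicate $\Set$, and a ternary
predicate $P(x,y,z)$, read as $z=\langle x,y\rangle$. A \emph{stratification}
of a formula assigns integers, called types, to its variables so that the
variables in each subformula $x=y$ or $P(x,y,z)$ have equal types, and the type
of $y$ is one more than that of $x$ in each subformula $x\in y$. As in
\cite{mck}, the axioms say that sets with the same members are equal, that
$\{x\mid\phi\}$ exists as a set for each stratified $\phi$, that $P$ is the
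graph of an injective binary operation, and that every set can be well-ordered.
Each axiom is a stratified sentence. We refer to \cite{hol98} for the
elementary development of the theory.

Let $V$ be the universal set and let $\sing X=\{\{x\}\mid x\in X\}$. Natural
numbers are the cardinals of finite sets, and $T(|X|)=|\sing X|$. In a
stratified formula $T(n)$ is one type above $n$. The axioms $\Ax$, $\Ax_\leq$
and $\Ax_\geq$ assert, respectively, that
\[
n=T(n),\qquad n\leq T(n),\qquad n\geq T(n)
\]
for all $n\in\N$. We first build models of the last two from ladders, and then
show how $\NFU$ finds ladders.

\begin{definition}
For $X,Y\subseteq D$, write $X\ll Y$ if $\cP(X)$ injects into $Y$. A
\emph{ladder} is a set of infinite subsets of $D$ that is linearly ordered by
$\ll$.
\end{definition}

Since $X\ll Y$ implies $|X|<|Y|$, every ladder is well-ordered by $\ll$.

\begin{theorem}[$\TST$]\label{T:model}
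If there is a $\bowtie$-adjacent ladder, then
$\NFU+(\forall n\in\N)\,T(n)\bowtie n$ has a model.
\end{theorem}

\begin{proof}
Let $I$ be such a ladder and take $U$ from Lemma \ref{L:ultra}. Fix a
well-ordering of $D$. For $X,Y\in I$ choose a bijection $p_X:X\times X\to X$
and, when $X\ll Y$, an injection $c_{X,Y}:\cP(X)\to Y$. For other pairs let
$c_{X,Y}$ be the empty function.

\medskip\noindent\emph{The factors.}
Each $w\in W$ determines a $\Z$-sorted structure $\cM_w$ whose sort $i$ is the
set $w_i$, with pairing operation $p_{w_i}$. An object of sort $i+1$ of the
form $c_{w_i,w_{i+1}}(A)$ satisfies $\Set$, and its members are the elements of
$A$, in sort $i$. The other objects do not satisfy $\Set$ and have no members.
A formula with a given stratification is read in $\cM_w$ by letting variables
of type $i$ range over sort $i$. Note that $\cM_{Sw}$ is $\cM_w$ with sort
$i+1$ renamed sort $i$.

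If $w_i\ll w_{i+1}$, then every subset of $w_i$ is represented by exactly one
set of sort $i+1$. Through $p_{w_i}$, so is every binary relation on $w_i$. A
formula involves only finitely many sorts, so by (U1) this holds a.e.\ at all
the sorts it involves. Consequently each axiom of $\NFU$ is true in $\cM_w$
a.e. For the same reason, the formulae ``$x$ is a finite set'', ``$x$ injects
into $y$'' and ``$y=\sing x$'' have their true meanings in $\cM_w$ a.e.

\medskip\noindent\emph{The model.}
The elements of $\cN$ are the local functions $f:W\to D$ with $f(w)\in w_0$ for
all $w$, modulo equality a.e. The predicates $\Set$ and $P$ hold in $\cN$ when
they hold a.e.\ in sort $0$ of $\cM_w$. Membership is defined by
\[
\cN\models[f]\in[g]\quad\Longleftrightarrow\quad
\cM_w\models f(w)\in g(Sw)\ \text{ a.e.},
\]
with $f(w)$ in sort $0$ and $g(Sw)$ in sort $1$. By (U3) this does not depend
on the representatives. We claim that, for every stratified $\phi$ whose free
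variables have types $t_1,\dots,t_m$,
\begin{equation}\label{E:los}
\begin{split}
&\cN\models\phi([f_1],\dots,[f_m])\\
&\qquad\Longleftrightarrow\quad
\cM_w\models\phi\bigl(f_1(S^{t_1}w),\dots,f_m(S^{t_m}w)\bigr)\ \text{ a.e.}
\end{split}
\end{equation}

We use induction on $\phi$. The atomic cases are the definitions, translated to
the appropriate sorts by (U3). The connectives are handled by the fact that $U$
is an ultrafilter. Let $\phi$ be $\exists y\,\psi$, with $y$ of type $t$. The
implication from left to right is immediate from the induction hypothesis. For
the converse, let $u(w)$ be the least $y\in w_t$ such that
$\cM_w\models\psi(y,f_1(S^{t_1}w),\dots,f_m(S^{t_m}w))$, or the least element
of $w_t$ if there is no such $y$. Then $u$ is local. So $g=u\circ S^{-t}$ is
local, $g(w)\in w_0$, and $g(S^tw)=u(w)$. By the induction hypothesis $[g]$ is
a witness in $\cN$. This proves \eqref{E:los}, and it follows that
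$\cN\models\NFU$.

\medskip\noindent\emph{Counting.}
In $\cN$, let $[f]$ be a finite set and let $[g]=\sing[f]$, which is also
finite. By \eqref{E:los}, $f(w)$ and $g(w)$ are a.e.\ finite sets of sort $0$
in $\cM_w$. Let $h_f(w)$ and $h_g(w)$ be their numbers of members, replacing
infinite values by $0$. These functions are local.

Apply \eqref{E:los} to ``$y=\sing x$'', with $x$ of type $0$ and $y$ of type
$1$. It shows that a.e.\ the object $g(Sw)$ of sort $1$ has as many members as
the object $f(w)$ of sort $0$. With (U2) this gives
\[
h_g(w)\bowtie h_g(Sw)=h_f(w)\quad\text{a.e.}
\]
Now apply \eqref{E:los} to ``$|y|\bowtie|x|$'', with both variables of type
$0$. We obtain $|[g]|\bowtie|[f]|$ in $\cN$. This is $T(n)\bowtie n$ for the
arbitrary natural number $n=|[f]|$ of $\cN$.
\end{proof}

This proof stays within $\TST$. We have $I\subseteq\cP(D)$,
$W\subseteq\cP(\Z\times I)$ and $U\subseteq\cP(W)$, and the elements of $\cN$
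are sets of subsets of $W\times D$. All sorts of all the $\cM_w$ are subsets of
$D$, so satisfaction in the $\cM_w$ is a single relation between elements of
$W$, codes of formulae and finite sequences from $D$. In particular,
\eqref{E:los} is one typed statement about all coded formulae, and the
induction that proves it is available in $\TST$.

\begin{lemma}[$\TST$]\label{L:long}
There is a ladder of greatest order type.
\end{lemma}

\begin{proof}
Well-order the infinite subsets of $D$ so that smaller cardinalities come
first. For as long as possible, let $X_\alpha$ be the first of them with
$X_\beta\ll X_\alpha$ for all $\beta<\alpha$. These sets form a ladder. Let
$(Y_\alpha)$ be any ladder, listed in increasing order. We show by induction
that, whenever $Y_\alpha$ exists, so does $X_\alpha$, and
$|X_\alpha|\leq|Y_\alpha|$. For $\beta<\alpha$ we have
$|X_\beta|\leq|Y_\beta|$ and $Y_\beta\ll Y_\alpha$, so $X_\beta\ll Y_\alpha$.
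Thus $Y_\alpha$ is a candidate for $X_\alpha$, as required.
\end{proof}

Every theorem of $\TST$ holds in $\NFU$ with $D=V$: the sets
$\cP(V),\cP^2(V),\dots$ exist, typed formulae become stratified formulae, and
Infinity and Choice hold. We use the natural numbers of $\NFU$ as $\N$, so
consistency statements keep their usual meaning. With the suppressed singletons
restored, $X\ll Y$ says that $\cP(X)$ injects into $\sing Y$. The next lemma
uses the fact that singletons and sets are themselves elements of $V$.

\begin{lemma}[$\NFU$]\label{L:short}
There is a ladder $B$ such that $\sing B$, with the order copied from $B$, is
strictly shorter than $B$.
\end{lemma}

\begin{proof}
For any set $X$, the map $\sing A\mapsto\{A\}$ is a bijection from
$\cP(\sing X)$ onto $\sing\cP(X)$. It is a set because $\sing A$ and $\{A\}$
have the same type. Since $\sing\cP(X)\subseteq\sing V$, we get
$\sing X\ll V$. Moreover, an injection $e:\cP(X)\to\sing Y$ induces the
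injection $\{A\}\mapsto\{e(A)\}$ of $\sing\cP(X)$ into $\sing(\sing Y)$. So
$X\ll Y$ implies $\sing X\ll\sing Y$.

Let $B$ be a ladder of greatest order type, by Lemma \ref{L:long}. By the
previous paragraph,
\[
B'=\{\sing X\mid X\in B\}\cup\{V\}
\]
is a ladder with last member $V$. The map $\{X\}\mapsto\sing X$ is an order
isomorphism from $\sing B$ onto $B'\setminus\{V\}$. Hence $\sing B$ is strictly
shorter than $B'$, which is no longer than $B$.
\end{proof}

\section{The strength of $\NFU+\Ax_\geq$}\label{S:geq}

By Lemma \ref{L:up} and Theorem \ref{T:model}, any infinite ladder yields a
model of $\NFU+\Ax_\geq$. We apply this first in $\ZFC$ and then in $\NFU$.

\begin{theorem}[McKenzie \cite{mck}]
$\NFU+\Ax_\geq$ is consistent with the statement that the set of infinite
cardinals is finite.
\end{theorem}

\begin{proof}
Work in $L$, where GCH makes $\{\omega_n\mid n<\omega\}$ a ladder. The subsets
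of $\omega_n$ have only finitely many infinite cardinalities. So the statement,
which is stratified, is true in $\cM_w$ a.e., and by \eqref{E:los} it is true
in $\cN$.
\end{proof}

\begin{theorem}[McKenzie \cite{mck}]\label{T:main1}
$\NFU+\Ax_\leq\vdash\Con(\NFU+\Ax_\geq)$.
\end{theorem}

\begin{proof}
Work in $\NFU+\Ax_\leq$ and take $B$ from Lemma \ref{L:short}. If $B$ had
finite cardinality $n$, then $T(n)=|\sing B|<n$, contrary to $\Ax_\leq$. So $B$
is infinite, and it is $\leq$-adjacent by Lemma \ref{L:up}. Theorem
\ref{T:model} gives a set model of $\NFU$ in which $T(n)\leq n$ for all $n$.
Consistency follows by soundness.
\end{proof}

\section{The strength of $\NFU+\Ax_\leq$}\label{S:leq}

We now make the same two applications with the inequality reversed.

\begin{theorem}[McKenzie \cite{mck}]
$\NFU+\Ax_\leq$ is consistent with the statement that the infinite cardinals
have recursive order type.
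\end{theorem}

\begin{proof}
Work in $L$ and use the ladder $\{\omega_\alpha\mid\alpha<\ck\}$, which is
$\geq$-adjacent by (b) of Section \ref{S:ultra}. The infinite cardinalities of
subsets of $\omega_\alpha$ have the recursive order type $\alpha+1$. The
statement is stratified, and at the sorts it involves $\cM_w$ a.e.\ has
standard natural numbers and represents all relations. So it is true in $\cM_w$
a.e., and by \eqref{E:los} it is true in $\cN$.
\end{proof}

\begin{theorem}[McKenzie \cite{mck}]\label{T:main2}
$\NFU+\Ax\vdash\Con(\NFU+\Ax_\leq)$.
\end{theorem}

\begin{proof}
Work in $\NFU+\Ax$ and take $B$ from Lemma \ref{L:short}. The set
$\{\langle T(n),\{n\}\rangle\mid n\in\N\}$ exists by stratified comprehension,
and by $\Ax$ it is the map $n\mapsto\{n\}$. Suppose that $e:B\to\N$ is an
injection. Then each of the three maps in
\[
X\ \mapsto\ e(X)\ \mapsto\ \{e(X)\}\ \mapsto\ \{X\}
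\]
is a set. Their composite is an order isomorphism from $B$ onto $\sing B$,
contrary to the choice of $B$. So $B$ is uncountable, and it is
$\geq$-adjacent by Lemma \ref{L:down}. Theorem \ref{T:model} gives a set model
of $\NFU$ in which $T(n)\geq n$ for all $n$. Consistency follows by soundness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bof88} M. Boffa. ZFJ and the consistency problem for NF.
\emph{Jahrbuch der Kurt G\"odel Gesellschaft} (1988), 102--106.

\bibitem{ena04} A. Enayat. Automorphisms, Mahlo cardinals, and NFU. In
\emph{Nonstandard Models of Arithmetic and Set Theory}, Contemporary
Mathematics 361, American Mathematical Society, 2004.

\bibitem{ekm} A. Enayat, M. Kaufmann and Z. McKenzie. Iterated ultrapowers for
the masses. \emph{Archive for Mathematical Logic} 57 (2018). arXiv:1702.03487.

\bibitem{for77} T. Forster. \emph{N.F.} Ph.D. thesis, University of Cambridge,
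1977.

\bibitem{fri10} H. Friedman. \emph{Adjacent Ramsey theory}. Draft, 2010.

\bibitem{fp16} H. Friedman and F. Pelupessy. Independence of Ramsey theorem
variants using $\varepsilon_0$. \emph{Proceedings of the American Mathematical
Society} 144 (2016), 853--860.

\bibitem{hin75} R. Hinnion. \emph{Sur la th\'eorie des ensembles de Quine}.
Ph.D. thesis, Universit\'e Libre de Bruxelles, 1975.

\bibitem{hol98} M. R. Holmes. \emph{Elementary Set Theory with a Universal
Set}. Cahiers du Centre de logique 10, Academia, Louvain-la-Neuve, 1998.

\bibitem{hol01} M. R. Holmes. Strong axioms of infinity in NFU. \emph{Journal
of Symbolic Logic} 66 (2001), 87--116.

\bibitem{jen69} R. B. Jensen. On the consistency of a slight (?) modification
of Quine's New Foundations. \emph{Synthese} 19 (1969), 250--263.

\bibitem{kor94} F. K\"orner. Cofinal indiscernibles and some applications to
New Foundations. \emph{Mathematical Logic Quarterly} 40 (1994), 347--356.

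\bibitem{lop66} E. G. K. L\'opez-Escobar. On defining well-orderings.
\emph{Fundamenta Mathematicae} 59 (1966), 13--21.

\bibitem{mck} Z. McKenzie. \emph{Automorphisms of models of set theory and
extensions of NFU}. arXiv:1309.4631, 2013.

\bibitem{ram30} F. P. Ramsey. On a problem of formal logic. \emph{Proceedings
of the London Mathematical Society} (2) 30 (1930), 264--286.

\bibitem{ros53} J. B. Rosser. \emph{Logic for Mathematicians}. McGraw-Hill,
1953.

\bibitem{sac90} G. E. Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{sol} R. M. Solovay. \emph{The consistency strength of NFUB}.
arXiv:math/9707207, 1997.

\bibitem{spe53} E. Specker. The axiom of choice in Quine's New Foundations for
mathematical logic. \emph{Proceedings of the National Academy of Sciences of
the USA} 39 (1953), 972--975.

\end{thebibliography}
\end{document}
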